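\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bit}{Bit}

\title{Bitangents of Kummer quartics and squares of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28}
\keywords{Kummer quartic surface, bitangent line, congruence of lines}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Dolgachev and Kond\=o that lists the irreducible components of the surface of bitangents of a Kummer quartic in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

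The lines of $\bbP^3$ are parameterized by the Pl\"ucker quadric $G_1(\bbP^3)\subset\bbP^5$. A \emph{congruence} is a surface in this quadric. Its \emph{bidegree} $(m,n)$ consists of the \emph{order} $m$, which counts its lines through a general point, and the \emph{class} $n$, which counts its lines in a general plane. Its degree in $\bbP^5$ is $m+n$.

Let $X=V(F)$ be a quartic surface. As in \cite[Section~2]{DK}, a line is \emph{bitangent} to $X$ if it lies on $X$ or meets $X$ in a divisor $2P+2P'$. We write $\Bit(X)\subset G_1(\bbP^3)$ for the reduced variety of these lines.

Suppose that $X$ is the Kummer quartic of a smooth curve $C$ of genus $2$, that is, the quotient of the Jacobian of $C$ by $\pm1$, embedded by $|2\Theta|$. Over the complex numbers, the components of $\Bit(X)$ were found by Kummer \cite{Kummer}. Dolgachev and Kond\=o determined them in characteristic $p=2$, where the answer depends on the $2$-rank of $C$; see \cite[Table~1 and Theorems~6.5, 7.1, 8.1]{DK}. The full result is Table~\ref{tab}, and we prove it for every $C$. The components of bidegree $(0,1)$ consist of the lines in a \emph{trope}, a plane that meets $X$ in a double conic. Those of bidegree $(1,1)$ are quadric surfaces, each attached to an involution of $X$.

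\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $(2,2)$ & $(1,1)$ & $(0,1)$ & Bidegree of $\Bit(X)$\\ \hline
$p\ne2$ & 6 & -- & 16 & $(12,28)$\\
$p=2$, ordinary & -- & 3 smooth & 4 & $(3,7)$\\
$p=2$, $2$-rank $1$ & -- & 1 smooth, 1 cone & 2 & $(2,4)$\\
$p=2$, supersingular & -- & 1 cone & 1 & $(1,2)$\\ \hline
\end{tabular}
\medskip
\caption{The number of components of $\Bit(X)$ of each bidegree}\label{tab}
\end{table}

For $p=2$, the proof in \cite{DK} exhibits some components and then shows by a count that none is missing. The count needs four inputs: every component of $\Bit(X)$ is a surface; an irreducible congruence of class $0$ consists of the lines through a point; no projection of $X$ from a point is inseparable; and the number of bitangents of a general plane section is known. The last input comes from the work of St\"ohr and Voloch \cite{SV} and from Wall's normal forms of plane quartics \cite{Wall}.

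We use none of these. A line $\ell$ is bitangent exactly when the binary form $F|_\ell$ is a square, and we solve this condition directly. For $p=2$, only the class of $F$ modulo squares matters, and the three Kummer equations become
\[
xyzw,\qquad xz(xw+yz),\qquad x^2(xw+yz)+xy(\alpha x^2+y^2).
\]
A product of four linear forms, for instance, is a square when one factor vanishes or when the factors are proportional in pairs. These $4+3$ possibilities are the seven components of the ordinary case. The other two cases take a few lines each. Working modulo squares is a familiar device for plane quartics \cite{Wall,NR}, and \cite{DK} uses it to check that given lines are bitangent and to recognize plane sections. Our observation is that it also yields the completeness of the list.

The row $p\ne2$ is quoted in \cite{DK} from the classical literature. To cover the whole table, we prove it too, again without counting bitangents of plane curves. The geometry used for this row is classical. The symmetric determinant is Baker's \cite{Baker}, and the study of the Kummer surface and its congruences by means of the quadrics through six points goes back to Reye \cite{Reye}; see also \cite{Hudson}. The link between bitangents of a symmetroid and pencils of quadrics with a common line belongs to the theory of Reye congruences \cite{Cossec}. Lemma~\ref{miss} is modelled on Castelnuovo's lemma on rational normal curves. Apart from textbook facts, all that we quote is the explicit description of $X$ in each characteristic.

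Section~\ref{gen} fixes notation, and Section~\ref{odd} treats $p\ne2$ (Theorem~\ref{thm-odd}). Sections~\ref{ord}--\ref{ss}, which do not depend on Section~\ref{odd}, treat the three cases with $p=2$ (Theorems~\ref{thm-ord}, \ref{thm-one} and~\ref{thm-ss}). Remark~\ref{four} accounts for the relation $(12,28)=4\cdot(3,7)$, which is left unexplained in \cite{DK}.

The ground field $\Bbbk$ is algebraically closed, and $p\ge0$ is its characteristic.

\section{Generalities on lines and binary forms}\label{gen}

A non-zero binary form is a square if and only if all of its linear factors have even multiplicity. We count $0$ as a square. Then
\[
\Bit(X)=\{\ell: F|_\ell\text{ is a square}\}.
\]
This set is closed, since the squaring map $\bbP^2\to\bbP^4$ on binary quadratic forms has closed image.

When a line $\ell$ is given, we keep the letters $x,y,z,w$ for the restrictions of the coordinates to $\ell$. They are linear forms in two variables $s,t$. The Pl\"ucker coordinates of $\ell$ are their determinants
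\[
p_{12}=x\wedge y,\quad p_{13}=x\wedge z,\quad\dots,\quad p_{34}=z\wedge w,
\]
and satisfy $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. Thus $p_{12}=0$ means that $x$ and $y$ are linearly dependent on $\ell$.

The lines in a plane $\Pi$ form a plane $\Lambda_\Pi\subset G_1(\bbP^3)$ of bidegree $(0,1)$. We write $\Lambda_x$ if $\Pi=V(x)$, and so on. A section of $G_1(\bbP^3)$ by two hyperplanes has bidegree $(1,1)$. By the Pl\"ucker relation, the sections
\[
V(p_{12},p_{34}),\qquad V(p_{13},p_{24}),\qquad V(p_{14},p_{23})
\]
are smooth quadrics, while $V(p_{13},p_{14}+p_{23})$ and $V(p_{12},p_{14}+p_{23})$ are irreducible quadric cones.

A birational involution $\sigma\ne\mathrm{id}$ of $X$ is a \emph{bitangent involution} if, for general $P\in X$, the line $\la P,\sigma(P)\ra$ meets $X$ in $2P+2\sigma(P)$. Each of these lines comes from only two points, so their closure $S(\sigma)$ is a surface. Hence an irreducible congruence that contains them is equal to $S(\sigma)$. We need involutions only to name the components as in \cite{DK}.

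\begin{lemma}\label{squares}
Let $p=2$.
\begin{enumerate}
\item A form is a square if and only if all exponents in its monomials are even. In particular, adding a square to $F$ does not change the set of bitangent lines.
\item The form $xw+yz$ is a square on $\ell$ if and only if $p_{14}+p_{23}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Squaring is additive and every constant is a square, which gives (1). The coefficient of $st$ in a product of two linear forms is equal to their determinant, which gives (2).
\end{proof}

\section{Kummer quartics: $p\ne2$}\label{odd}

Write $C$ as $v^2=f(t)$, where $f=\sum_{i=0}^5f_it^i$ has distinct roots and $f_5=1$. Put
\[
\Phi(s,t)=\sum_{i=0}^2(st)^i\bigl(2f_{2i}+f_{2i+1}(s+t)\bigr),\qquad\text{so that }\Phi(t,t)=2f(t).
\]
The Kummer surface $X$ is the irreducible quartic obtained as the closure of the set of points
\begin{equation}\label{kummap}
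[x,y,z,w]=\Bigl[1,\ t_1+t_2,\ t_1t_2,\ \frac{\Phi(t_1,t_2)-2v_1v_2}{(t_1-t_2)^2}\Bigr],\qquad (t_i,v_i)\in C,\quad t_1\ne t_2;
\end{equation}
see \cite[Chapter~3]{CF}.

In a second copy of $\bbP^3$, let $\Gamma$ be the twisted cubic formed by the points $\nu_t=(1,t,t^2,t^3)$ and $\nu_\infty=(0,0,0,1)$. No four of its points are coplanar. Let $P_1,\dots,P_6\in\Gamma$ correspond to the roots of $f$ and to $\infty$, and let $W$ be the space of quadratic forms that vanish at these six points. The restrictions to $\Gamma$ of the members of $W$ are the constant multiples of $f$, and the ideal of $\Gamma$ is generated by three independent quadrics. So $\dim W=4$, and the base scheme of the web $|W|$ consists of the six reduced points $P_i$.

\begin{lemma}\label{baker}
The ambient space of $X$ can be identified with $|W|$ in such a way that the equation of $X$ is the determinant.
\end{lemma}

\begin{proof}
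Consider the symmetric bilinear form with matrix
\[
M=\begin{pmatrix}
2f_0x&f_1x&-w&z\\
f_1x&2f_2x+2w&f_3x-z&-y\\
-w&f_3x-z&2f_4x+2y&x\\
z&-y&x&0
\end{pmatrix}.
\]
It satisfies
\begin{gather*}
M(\nu_s,\nu_t)=x\,\Phi(s,t)-(s-t)^2\bigl(w-z(s+t)+yst\bigr),\\
M(\nu_\infty,\nu_t)=xt^2-yt+z,\qquad M(\nu_\infty,\nu_\infty)=0.
\end{gather*}
In particular $M(\nu_t,\nu_t)=2xf(t)$, so the injective map $(x,y,z,w)\mapsto M$ identifies $\Bbbk^4$ with $W$.

At the point \eqref{kummap}, we have $M(\nu_{t_i},\nu_{t_j})=2v_iv_j$ and $M(\nu_\infty,\nu_{t_i})=0$ for $i,j\in\{1,2\}$. Thus $M$ has rank at most $1$ on the hyperplane spanned by $\nu_{t_1},\nu_{t_2},\nu_\infty$. A non-degenerate form would have rank at least $2$ there, so $\det M$ vanishes on $X$. It is a quartic form with value $1$ at $(0,0,1,0)$, and hence an equation of $X$.
\end{proof}

A line $\ell$ in the ambient space of $X$ is now a pencil of quadrics through the six points.

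\begin{lemma}\label{pencil}
The pencil $\ell$ is bitangent to $X$ if and only if its quadrics have a line in common.
\end{lemma}

\begin{proof}
Let the symmetric forms $A,B$ span $\ell$. If there is a common line, then in a suitable basis
$sA+tB=\left(\begin{smallmatrix}0&N\\ N^{\mathsf T}&*\end{smallmatrix}\right)$
with blocks of size $2$, and the determinant is $(\det N)^2$.

Conversely, let $\det(sA+tB)$ be a square. After a linear change of $s,t$, the form $A$ is singular, and then $t^2$ divides $\det(A+tB)$. There is a vector $v\ne0$ in $\ker A$ with $B(v,v)=0$. This is clear if $\dim\ker A\ge2$. If $\ker A=\la v\ra$, it holds because the coefficient of $t$ in $\det(A+tB)$ is a non-zero multiple of $B(v,v)$. This construction of a common isotropic vector applies equally to any two forms in two variables for which $\det(sA+tB)$ is a square.

Both forms descend to $U=v^\perp/\la v\ra$, where $v^\perp$ is taken with respect to $B$. It suffices to find a common isotropic vector $u\ne0$ in $U$, for then $\la u,v\ra$ is a common line. If $\dim U=3$, such a vector exists because two plane conics meet. If $\dim U=2$, extend $v$ to a basis of $v^\perp$, and add a vector $v'$ with $B(v,v')=1$. The first row of $sA+tB$ is then $(0,0,0,t)$, so
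\[
\det(sA+tB)=-t^2\det\bigl((sA+tB)|_U\bigr).
\]
The last determinant is therefore a square, and the preceding paragraph provides $u$.
\end{proof}

We sort the bitangent pencils by the number of points $P_i$ on a common line, which is $0$, $1$ or $2$. Let $\Pi_0\subset|W|$ be the plane of quadrics that contain $\Gamma$. For $i<j$, let $\Pi_{ij}\subset|W|$ be the plane of quadrics that contain the line $\la P_i,P_j\ra$. These $16$ planes are tropes: on $\Pi_0=V(x)$ we have $\det M=(yw-z^2)^2$, and on $\Pi_{ij}$ the determinant is a square by the block form above.

\begin{lemma}\label{miss}
If the quadrics of $\ell$ have a common line that contains no $P_i$, then $\ell\subset\Pi_0$.
\end{lemma}

\begin{proof}
For pairs $a=(a_1,a_2)$ and $b=(b_1,b_2)$ of linear forms, put $[ab]=a_1b_2-a_2b_1$. If the common line is $V(a_1,a_2)$, then $\ell$ is spanned by $[ab]$ and $[ca]$ for some pairs $b,c$. At each $P_i$ we have $a\ne0$, so $b$ and $c$ are multiples of $a$ there. Thus $[bc]$ also belongs to $W$.

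Let $\lambda f,\mu f,\kappa f$ be the restrictions of $[bc],[ca],[ab]$ to $\Gamma$. The identity $[bc]a+[ca]b+[ab]c=0$ shows that $\lambda a+\mu b+\kappa c$ vanishes on $\Gamma$, and hence identically. If $a,b,c$ were linearly dependent over $\Bbbk$, their brackets would span a space of dimension at most $1$, whereas two of them span $\ell$. So $\lambda=\mu=\kappa=0$.
\end{proof}

\begin{lemma}\label{one}
The quadrics of $|W|$ that contain a given line through $P_i$, and through no other $P_j$, form a pencil. The closure $S_i$ of the set of these pencils is an irreducible congruence of bidegree $(2,2)$.
\end{lemma}

\begin{proof}
Choose coordinates $u_0,\dots,u_3$ with $P_i=[1,0,0,0]$, and put $u=(u_1,u_2,u_3)$. Since $P_i$ is a reduced base point, $W$ has a basis of the form
\[
q_0(u),\quad u_0u_1+q_1(u),\quad u_0u_2+q_2(u),\quad u_0u_3+q_3(u).
\]
The members of $W$ that contain the line from $P_i$ to $[0,u]$ form the kernel of
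\[
\begin{pmatrix}0&u_1&u_2&u_3\\ q_0(u)&q_1(u)&q_2(u)&q_3(u)\end{pmatrix}.
\]
The $2\times2$ minors of this matrix are cubic forms in $u$. On the chart $u_k=1$, their ideal is obtained from that of the base scheme by eliminating $u_0=-q_k(u)$. So they define five reduced points of $\bbP^2$, the projections of the other $P_j$. Away from these points, the kernel is a pencil $\ell_u$, whose Pl\"ucker coordinates are the minors up to order and sign.

The forms $q_0u_1,q_0u_2,q_0u_3$ are among these coordinates, so $u\mapsto\ell_u$ is birational onto $S_i$. Hence $S_i$ is an irreducible surface of degree $3^2-5=4$. A general point of $|W|$ avoids the planes $\Pi_{ij}$ and the lines of any given curve in $S_i$, so the order can be computed in the $u$-plane. Such a point is a smooth quadric, and exactly two of its lines pass through $P_i$. In the $u$-plane, they are the transversal intersection of a line and a conic. Thus the order is $2$, and the class is $4-2=2$.
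\end{proof}

\begin{theorem}\label{thm-odd}
For $p\ne2$, the irreducible components of $\Bit(X)$ are the six congruences $S_i$ of bidegree $(2,2)$ and the sixteen planes $\Lambda_{\Pi_0},\Lambda_{\Pi_{ij}}$ of bidegree $(0,1)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{pencil}--\ref{one}, $\Bit(X)$ is the union of these surfaces. It remains to see that they are distinct.

The base locus $\Gamma$ of $\Pi_0$ contains no line, so $\Pi_0\ne\Pi_{ij}$. If $\{i,j\}\ne\{k,l\}$, divide the six points into two triples, with $P_i,P_j$ together and $P_k,P_l$ apart. The union of the planes of the two triples is a quadric in $\Pi_{ij}$ but not in $\Pi_{kl}$.

Finally, let $L$ join $P_i$ to a seventh point of $\Gamma$. The quadrics through $\Gamma\cup L$ form a pencil that belongs to $S_i$. Its base locus is a curve of degree $4$, hence is $\Gamma\cup L$, and contains no line through $P_j$ for $j\ne i$. Every pencil in $S_j$ has such a line in its base locus, because this condition is closed. So $S_i\ne S_j$.
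\end{proof}

\section{Kummer quartics: $p=2$, ordinary curves}\label{ord}

From now on $p=2$. If $C$ is ordinary, then $X$ is defined by
\begin{equation}\label{eq-ord}
F=a(x^2y^2+z^2w^2)+b(x^2z^2+y^2w^2)+c(x^2w^2+y^2z^2)+xyzw,\qquad abc\ne0;
\end{equation}
see \cite{LP,KK}.

We first recover the involutions of \cite{DK}. Write $F=A(x,y)^2+B(z,w)^2+R$, where $A=\sqrt a\,xy$, $B=\sqrt a\,zw$, and $R$ has degree $2$ in each of the pairs $x,y$ and $z,w$. At a point of $X$ we have $R=A^2+B^2$, so
\begin{equation}\label{ray}
F(sx,sy,tz,tw)=(s+t)^2(As+Bt)^2.
\end{equation}
The line $[sx,sy,tz,tw]$ belongs to $V(p_{12},p_{34})$. This quadric is therefore $S(\sigma_1)$ for the bitangent involution
\[
\sigma_1=[Bx,By,Az,Aw]=[xzw,yzw,xyz,xyw].
\]
Permuting $y,z,w$ only permutes $a,b,c$. So we also have bitangent involutions $\sigma_2,\sigma_3$ with $S(\sigma_2)=V(p_{13},p_{24})$ and $S(\sigma_3)=V(p_{14},p_{23})$.

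\begin{theorem}\label{thm-ord}
If $C$ is ordinary, then
\[
\Bit(X)=\Lambda_x\cup\Lambda_y\cup\Lambda_z\cup\Lambda_w\cup V(p_{12},p_{34})\cup V(p_{13},p_{24})\cup V(p_{14},p_{23}).
\]
Thus the components come from four tropes and three bitangent involutions, and the bidegree is $(3,7)$.
\end{theorem}

\begin{proof}
Modulo squares, $F$ is $xyzw$. By unique factorization, this product is a square on $\ell$ if and only if one factor is zero on $\ell$, or the four factors fall into two proportional pairs. The four factors give the four planes, and the three pairings give the three quadrics.
\end{proof}

\begin{remark}\label{four}
The ratio $4$ between $(12,28)$ and $(3,7)$ is the degree of the Frobenius map of $\bbP^2$. We do not use this elsewhere. Let $\xi,\eta$ be the Chern roots of the bundle on $G_1(\bbP^3)$ whose fiber at $\ell$ is the space of linear forms on $\ell$. The classes $(\xi+\eta)^2$ and $\xi\eta$ have bidegrees $(1,1)$ and $(0,1)$. For $p=2$, binary quartics modulo squares form a bundle $\mathcal E$ with Chern roots $3\xi+\eta$ and $\xi+3\eta$. Any quartic surface defines a section of $\mathcal E$ that vanishes exactly at its bitangents, and
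\[
c_2(\mathcal E)=3(\xi+\eta)^2+4\xi\eta
\]
has bidegree $(3,7)$.

For any $p$, let $D_n\to G_1(\bbP^3)$ be the $\bbP^n$-bundle of effective divisors of degree $n$ on lines, and let $\delta\colon D_2\to D_4$ be the doubling map. A quartic surface without lines defines a section $e$ of $D_4$. The projective bundle formula expresses $e^*\delta_*[D_2]$ as a polynomial in $\xi,\eta$ that does not depend on $p$. For $p\ne2$, the map $\delta$ is an embedding, and this is the class of the scheme of bitangents. For $p=2$, it is the Frobenius map of degree $4$ onto the bundle of planes of squares, so the same class is $4c_2(\mathcal E)$.
\end{remark}

\section{Kummer quartics: $p=2$, curves of $2$-rank one}\label{rk1}

If $C$ has $2$-rank $1$, then $X$ is defined by
\begin{equation}\label{eq-one}
F=(\beta x^2+\alpha xz+yw+z^2)^2+xz(xw+yz),\qquad\beta\ne0;
\end{equation}
see \cite{Du} or \cite[Section~3]{Muller}.

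Formula \eqref{ray} holds with $A=\beta x^2$ and $B=z^2$. So $V(p_{12},p_{34})=S(\sigma_1)$ for the bitangent involution $\sigma_1=[xz^2,yz^2,\beta x^2z,\beta x^2w]$. At a point of $X$ we also have
\[
F(sx,\ sy+tx,\ sz,\ sw+tz)=t^2\bigl(s(xw+yz)+txz\bigr)^2.
\]
The line parameterized here belongs to $V(p_{13},p_{14}+p_{23})$. Its second point of contact is given by the involution $\sigma_2=[x^2z,x^2w,xz^2,yz^2]$, so this cone is $S(\sigma_2)$.

\begin{theorem}\label{thm-one}
If $C$ has $2$-rank $1$, then
\[
\Bit(X)=\Lambda_x\cup\Lambda_z\cup V(p_{12},p_{34})\cup V(p_{13},p_{14}+p_{23}).
\]
Thus the components are the planes of lines in two tropes, the smooth quadric $S(\sigma_1)$ and the quadric cone $S(\sigma_2)$, and the bidegree is $(2,4)$.
\end{theorem}

\begin{proof}
We must decide when $xz(xw+yz)$ is a square on $\ell$. If $p_{13}=0$, then $xz$ is a square. So the condition is that $x=0$, or $z=0$, or $xw+yz$ is a square. By Lemma~\ref{squares}, the last alternative means $p_{14}+p_{23}=0$. This gives the two planes and the cone.

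If $p_{13}\ne0$, take $x,z$ as coordinates on $\ell$, and write $y=ax+bz$ and $w=cx+dz$. Then
\[
xz(xw+yz)=c\,x^3z+(a+d)\,x^2z^2+b\,xz^3.
\]
This is a square if and only if $b=c=0$, that is, $p_{12}=p_{34}=0$. These lines form a dense open subset of the smooth quadric, and $\Bit(X)$ is closed.
\end{proof}

\section{Kummer quartics: $p=2$, supersingular curves}\label{ss}

If $C$ is supersingular, then $X$ is defined by
\begin{equation}\label{eq-ss}
F=(\alpha xz+yw+z^2)^2+x^2(xw+yz)+xy(\alpha x^2+y^2),\qquad\alpha\in\Bbbk;
\end{equation}
see again \cite{Du} or \cite[Section~3]{Muller}.

At a point of $X$ we have
\[
F(sx,\ sy,\ sz+tx,\ sw+ty)=t^2\bigl(s(\alpha x^2+y^2)+tx^2\bigr)^2.
\]
The line parameterized here belongs to $V(p_{12},p_{14}+p_{23})$. This cone is therefore $S(\sigma)$ for the bitangent involution $\sigma=[x,y,z+\lambda x,w+\lambda y]$, where $\lambda=\alpha+y^2/x^2$.

\begin{theorem}\label{thm-ss}
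If $C$ is supersingular, then
\[
\Bit(X)=\Lambda_x\cup V(p_{12},p_{14}+p_{23}).
\]
Thus the components are the plane of lines in a trope and the quadric cone $S(\sigma)$, and the bidegree is $(1,2)$.
\end{theorem}

\begin{proof}
We must decide when $x^2(xw+yz)+xy(\alpha x^2+y^2)$ is a square on $\ell$. If $p_{12}\ne0$, take $x,y$ as coordinates on $\ell$. Every term other than $xy^3$ is divisible by $x^2$. So $xy^3$ occurs with coefficient $1$, and the form is not a square.

If $p_{12}=0$, then $xy$ is a square, and hence so is $xy(\alpha x^2+y^2)$. The remaining term $x^2(xw+yz)$ is a square if and only if $x=0$ or $p_{14}+p_{23}=0$, by Lemma~\ref{squares}.
\end{proof}

\end{document}
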